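\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Multi-range and layered percolation on the lattice:\\ equation of state and critical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bond percolation on $\Z^d\times\Z^s$, where edges inside the $d$-dimensional layers are open with probability $p\le p_c(\Z^d)$ and edges between layers with probability $q$. For every $d\ge2$ and $s\ge1$, we prove that the percolation probability is given, up to constants and uniformly up to criticality, by the equation obtained by treating the clusters of the layers as individuals of a branching process. For critical layers, this identifies the exponent of the percolation probability as $1/(\delta-1)$ whenever the volume exponent $\delta$ exists. In the plane we prove that two layers already obey the same law, which answers a question of Gomes, Sanchis and Silva for $d=2$. We deduce the order of the percolation probability and of the critical curve for multi-range percolation on $\Z^2$, uniformly in the range.
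\end{abstract}

\section{Introduction}
\subsection{Background and motivation}

De Lima, Szab\'o and Valesin~\cite{LSV23} studied percolation on an oriented tree with short edges, open with probability $p$, and edges of range $k$, open with probability $q$. To first order as $k\to\infty$, they found that the critical curve is given by
\begin{equation}\label{eq:bp}
q\times(\text{number of long edges leaving a vertex})\times(\text{mean size of a short cluster})=1.
\end{equation}
In other words, short clusters behave as the individuals of a branching process. Further results on trees are in~\cite{LRV19,CGR25}.

These works were motivated by the graph $\mathbb G_k$ with vertex set $\Z^d$, short edges $\{x,x+e_i\}$ and long edges $\{x,x+ke_i\}$. As $k\to\infty$ it converges locally to $\Z^d\times\Z^d$, and its threshold converges as well~\cite{LSS11}. We ask how much of the branching description survives on the lattice. The difficult case is when one family of edges is critical or nearly so. In low dimensions its clusters are then large fractal sets which overlap heavily, and little is known about them when $3\le d\le 6$.

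For $\Z^d\times\Z^s$ this is the problem of \emph{dimensional crossover}. Let $\chi(p)$ be the mean cluster size on $\Z^d$, and let $\gamma$ be the exponent with which it is expected to diverge. After the numerical work~\cite{RS79}, Redner and Coniglio~\cite{RC80} predicted that the critical value $q_c(p)$ of the coupling between layers vanishes with exponent $\gamma$. The branching bound $q_c(p)\ge 1/(2s\chi(p))$ appears in~\cite{SS17}. Gomes, Sanchis and Silva~\cite{GSS20} proved that $q_c(p)\le 8d^2(p_c-p)$ near $p_c$, which matches it for $d\ge11$. They conjectured that $q_c(p)\le C/\chi(p)$ in all dimensions. They also asked whether, for $2\le d\le5$, the exponent is strictly smaller than $\gamma$ when there are only finitely many layers.The rec ent criterion of Hartarsky, Severo and Teixeira~\cite{HST26} for percolation at large mean degree concerns independent edges, whereas the connections made by a layer are strongly dependent.

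We show that the branching description gives the order of the entire percolation probability, including when the layers are exactly critical and~\eqref{eq:bp} says nothing.

\subsection{Description of the model and results}

Let $d\ge2$ and $s\ge1$. In $\Z^d\times\Z^s$, edges parallel to $\Z^d$ are open with probability $p$ and the others, called \emph{vertical}, with probability $q$, all independently. Let $\theta(p,q)$ be the probability that the origin lies in an infinite cluster, and let $q_c(p)=\inf\{q:\theta(p,q)>0\}$.

Write $p_c=p_c(\Z^d)$. Let $\Cl$ be the cluster of the origin in a single layer, $N=|\Cl|$ and $\chi(p)=\E_pN$. For $\lambda\ge0$, let $\Theta(p,\lambda)$ be the largest solution in $[0,1]$ of the \emph{equation of state}
\[
\Theta=\E_p\min(1,\lambda\Theta N),
\]
with the convention $0\cdot\infty=0$. Up to constants, this is the equation for the survival probability of a branching process in which a cluster has $\lambda$ children per site. For $p>0$, we have $\Theta(p,\lambda)>0$ if and only if $\lambda\chi(p)>1$.

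\begin{theorem}\label{thm:main}
For every $d\ge2$ there is $c>0$ such that, for all $s\ge1$, $p\in(0,p_c]$ and $q\in[0,1]$,
\[
c\,\Theta(p,csq)\le\theta(p,q)\le\Theta(p,2sq).
\]
\end{theorem}

Thus the analogue for percolation of the interlayer mean-field approximation~\cite{SIP75} is correct up to constants. No assumption on the critical behavior of a layer is made.

\begin{corollary}\label{cor:exp}
Let $d\ge2$ and $s\ge1$.
\begin{itemize}
\item[$\mathrm{(i)}$] If $\P_{p_c}(N\ge n)=n^{-1/\delta+o(1)}$ for some $\delta\in(1,\infty)$, then
\[
\theta(p_c,q)=q^{1/(\delta-1)+o(1)}\qquad\text{as }q\downarrow0.
\]
\item[$\mathrm{(ii)}$] For $0<p<p_c$ we have $\dfrac1{2s\chi(p)}\le q_c(p)\le\dfrac{1}{cs\chi(p)}$.
\end{itemize}
\end{corollary}

Part (ii) is the inequality conjectured in~\cite{GSS20}. With the expected planar value $\delta=91/5$, the exponent in (i) is $5/86$.

Our next result shows that in the plane infinitely many layers are not needed. Let $\theta^{\rm bi}(p,q)$ be the percolation probability of $\Z^2\times\{0,1\}$.

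\begin{theorem}\label{thm:bi}
Let $d=2$. There is $c>0$ such that, for all $p\in(0,1/2]$ and $q\in[0,1]$,
\[
c\,\Theta(p,cq)\le\theta^{\rm bi}(p,q)\le\Theta(p,q).
\]
\end{theorem}

Hence the critical curve of $\Z^2\times\{0,\dots,l\}$ is of order $1/\chi(p)$ for every $l\ge1$, and the question of~\cite{GSS20} has a negative answer for $d=2$.

Finally, let $\theta_k(p,q)$ be the percolation probability of $\mathbb G_k$ when short edges have parameter $p$ and long edges have parameter $q$. Let $L(p)$ be Kesten's near-critical length on $\Z^2$.

\begin{theorem}\label{thm:multi}
Let $d=2$. There is $c>0$ such that the following hold for all $k\ge2$.
\begin{itemize}
\item[$\mathrm{(i)}$] If $0<q\le1/2$, then $c\,\Theta(q,cp)\le\theta_k(p,q)\le\Theta(q,4p)$.
\item[$\mathrm{(ii)}$] If $0<p<1/2$ and $k\ge L(p)$, then $c\,\Theta(p,cq)\le\theta_k(p,q)\le\Theta(p,4q)$.
\end{itemize}
\end{theorem}

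By (ii), relation~\eqref{eq:bp} holds on the square lattice up to constants as soon as the range exceeds the correlation length. By (i), the critical value of $p$ is of order $1/\chi(q)$ for every range.

We do not prove the conjecture, stated in~\cite{LRV19}, that the threshold of $\mathbb G_k$ is monotone in $k$. We also do not know how to extend Theorems~\ref{thm:bi} and~\ref{thm:multi} to $d\ge3$.

\subsection{Discussion of proofs and organization of the paper}

For $d\ge3$ we send mass upwards through the layers and bound the second moment of the resulting martingale, as in~\cite{CD83,B89}. Two particles of mass interact when they use the same cluster. In low dimensions this interaction is not small, however large $q\chi$ is. We weaken it by spreading the mass over clusters of many different sizes. This is impossible only if the cluster size distribution has a long gap. In that case we show that the large clusters are so evenly spread that the interaction cancels.

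Section~\ref{sec:layer} collects estimates for a single layer. The main one says that size-biasing does not increase the overlap of a cluster with a fixed set beyond a natural bound. It rests on Gladkov's decision tree method~\cite{G24}. Hutchcroft proved higher-order versions of Gladkov's inequality~\cite[Theorem~II.3.1]{H25b}, and used the original one to control size-biased overlaps~\cite{H25a}. We prove the four-point form that we need, and truncate it with a ghost field as in~\cite{AB87}.

Section~\ref{sec:state} proves Theorem~\ref{thm:main} for $d\ge3$. Section~\ref{sec:plane} proves the planar results by a different argument. A long rectangle in one layer is crossed by a path with few closed edges, and the second layer bridges each of them at one of many scales.

We use the Harris and BK inequalities and the finiteness of $\chi(p)$ for $p<p_c$ freely; see~\cite{Gr99}. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

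\section{Basic facts about a single layer}\label{sec:layer}

Fix $0<p<p_c$. Let $N_x$ be the size of the cluster of $x$. Write $\tau(x_1,\dots,x_j)$ for the probability that $x_1,\dots,x_j$ are all connected, and $\tau(u)=\tau(0,u)$. For a function $F$ on $\Z^d$, put $F(U)=\sum_{u\in U}F(u)$, and let $\|F\|$ be its $\ell^2$ norm. For real $t\ge1$, define
\[
\chi_t=\E\min(N,t),\qquad \rho_t=\frac{\chi_t}t,\qquad V_t=\frac t{\rho_t},\qquad a_t(N)=\frac{\min(N,t)}{\chi_t}.
\]
Then $\chi_t$ is continuous and strictly increasing, $\rho_t$ is non-increasing, and
\[
\P(N\ge t)\le\rho_t,\qquad \rho_t^2V_t=\chi_t,\qquad \E a_t=1,\qquad a_t\le1/\rho_t .
\]
A \emph{weight} is a finite or countable convex combination of the functions $a_t$.

By mass transport, in the expectation of a translation-invariant quantity we may replace the origin by a uniform point of $\Cl$. We call this \emph{re-rooting}.

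\subsection{Disjoint occurrence and a four-point inequality}

The first lemma uses a tree-splitting argument of the kind found in~\cite{H21}.

\begin{lemma}\label{lem:near}
For $t\ge1$ there is a random set $S_t\subseteq\Cl$ with $\min(N,t)\le|S_t|\le C\min(N,t)$ such that
\begin{equation}\label{eq:near}
\E[f(N_0)g(N_u);\,u\notin S_t]\le\E f(N)\,\E g(N)
\end{equation}
for all $u$ and all non-decreasing $f,g\ge0$ that are constant on $(t,\infty)$. Moreover,
\begin{equation}\label{eq:tauU}
\tau(U)\le C\chi_t\qquad\text{whenever }|U|\le V_t.
\end{equation}
\end{lemma}

\begin{proof}
Call $u\in\Cl$ \emph{far} if $0$ and $u$ lie in disjoint open connected sets with more than $t$ vertices each. Suppose $N>2t$, and root a spanning tree of $\Cl$ at $0$. The vertices whose subtree has at least $N-t$ vertices form a path from $0$ to some $v$. At most $t$ vertices lie outside the subtree of $v$. If a child of $v$ has a subtree with more than $t$ vertices, then all of these are far. So, whatever $N$ is, at most $(2d+2)t$ vertices of $\Cl$ are not far. Let $S_t$ consist of them, with further vertices of $\Cl$ added if needed to reach size $\min(N,t)$.

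Both $f$ and $g$ are non-negative combinations of indicators $\one\{N\ge i\}$ with $i\le\lfloor t\rfloor+1$. If $u\notin S_t$ and two such events hold at $0$ and $u$, they occur disjointly. This gives~\eqref{eq:near}. It also gives $\tau(u)\le\rho_t^2+\P(u\in S_t)$, and summing over $U$ yields~\eqref{eq:tauU}.
\end{proof}

\begin{lemma}\label{lem:four}
Consider Bernoulli bond percolation on any locally finite graph, and vertices $x_1,\dots,x_4$. Let $\Pi_1,\Pi_2,\Pi_3$ be the products $\tau(x_i,x_j)\tau(x_k,x_l)$ given by the three pairings of $\{1,2,3,4\}$. Then, for an absolute constant $C$,
\[
\tau(x_1,x_2,x_3,x_4)\le C\big(\sqrt{\Pi_1\Pi_2}+\sqrt{\Pi_1\Pi_3}+\sqrt{\Pi_2\Pi_3}\big).
\]
\end{lemma}

\begin{proof}
We may assume that the graph is finite. We use two facts from~\cite{G24}. The first is
\begin{equation}\label{eq:gladkov}
\tau(x,y,z)^2\le8\,\tau(x,y)\tau(y,z)\tau(x,z).
\end{equation}
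The second concerns an exploration that reveals edges one at a time. Let $\omega^1,\dots,\omega^m$ agree with the revealed states and be otherwise independent, and let $A_1,\dots,A_m$ be increasing events. Then
\begin{equation}\label{eq:dtbk}
\P\big(\omega^j\in A_j\text{ for all }j,\text{ with no revealed edge used twice}\big)\le\prod_j\P(A_j).
\end{equation}
This is stated in~\cite{G24} for $m=2$, and the same induction works for all $m$. There is equality when nothing is revealed. When one more edge $e$ is revealed, condition on all other edges. If the event needs $e$, then $e$ is used in a single $\omega^j$, and the state of $e$ in that copy alone was already enough to produce the event before. So the probability does not increase.

Run a depth-first search from $x_1$, and stop when one of $x_2,x_3,x_4$ is visited. Let $R_i$ be the event that it stops at $x_i$, with ties broken arbitrarily. On $R_i$, call the remaining two points $y,z$, and let $\gamma=(\gamma_0,\dots,\gamma_n)$ be the current open path from $x_1$ to $x_i$. All edges from visited vertices off $\gamma$ to unvisited vertices have been found closed. So if $y$ is connected to $x_1$, it is joined to $\gamma$ by unrevealed open edges, and likewise for $z$.

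Given the exploration, let $\alpha$ and $\beta$ be the probabilities that $y$ and $z$ are so joined. Let $\mu$ be the probability that $y$ and $z$ are joined to each other and to $\gamma$ by unrevealed open edges. By BK, the four points are connected with conditional probability at most $\alpha\beta+\mu$.

Given that $y$ is joined to $\gamma$, consider the first index at which it is joined, and let $i_1\le i_2\le i_3$ be the quartiles of this index. Then $y$ is joined to each of $\gamma[0,i_1]$, $\gamma[i_1,i_2]$, $\gamma[i_2,i_3]$ and $\gamma[i_3,n]$ with probability at least $\alpha/4$. Define $j_1\le j_2\le j_3$ in the same way for $z$. Suppose $i_2\le j_2$. Allot the edge-disjoint paths $\gamma[0,i_1]$, $\gamma[i_1,j_3]$ and $\gamma[j_3,n]$ to the events $\{x_1\leftrightarrow y\}$, $\{y\leftrightarrow z\}$ and $\{z\leftrightarrow x_i\}$. With these paths, the events have conditional probabilities at least $\alpha/4$, $\alpha\beta/16$ (by Harris) and $\beta/4$. The case $j_2<i_2$ is symmetric, so~\eqref{eq:dtbk} gives
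\[
\E[\alpha^2\beta^2;R_i]\le256\,\tau(y,z)\big(\tau(x_1,y)\tau(x_i,z)+\tau(x_1,z)\tau(x_i,y)\big).
\]
Splitting $\gamma$ at a median gives, in the same way,
\[
\E[\mu^2;R_i]\le4\,\tau(x_1,y,z)\,\tau(x_i,y,z).
\]
By~\eqref{eq:gladkov}, this is also bounded by the right-hand side of the previous display. To conclude, use
$\E[\alpha\beta+\mu;R_i]^2\le\tau(x_1,x_i)\,\E[(\alpha\beta+\mu)^2;R_i]$ and sum over $i$.
\end{proof}

\subsection{Size-biased overlaps}

\begin{lemma}\label{lem:overlap}
Let $H\ge0$ be supported on at most $V_t$ points. Let $f\ge0$ be a function on $(0,\infty)$ such that $f(x)/x$ is non-increasing and $x^2f(x)$ is non-decreasing. Then
\[
\E[f(N)H(\Cl)^2]\le C\chi_t\|H\|^2\,\E f(N),\qquad
\E[f(N)H(\Cl)]\le C\sqrt{\chi_t}\,\|H\|\,\E f(N).
\]
\end{lemma}

The condition on $f$ holds for every weight. It also holds for $f(x)=a_r(x)^2/\min(x,n)$ when $r\le n\le\infty$, and then $\E f(N)\le1/\chi_r$.

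\begin{proof}
The second bound follows from the first by Cauchy--Schwarz. We begin with $f(x)=xe^{-hx}$, where $h\ge0$. Mark each site independently with probability $1-e^{-h}$, and let $\Lambda$ be the union of the clusters without marks. Given $\Lambda$, the configuration inside it is Bernoulli percolation on $\Lambda$. Denote its connection probabilities by $\tau^\Lambda\le\tau$. Then
\[
\E[Ne^{-hN}H(\Cl)^2]=\sum_{x,y,z}H(x)H(y)\,\E\tau^\Lambda(0,x,y,z).
\]
Apply Lemma~\ref{lem:four} in $\Lambda$, with
\[
\Pi_1=\tau^\Lambda(0,x)\tau^\Lambda(y,z),\quad \Pi_2=\tau^\Lambda(0,y)\tau^\Lambda(x,z),\quad \Pi_3=\tau^\Lambda(0,z)\tau^\Lambda(x,y).
\]
Each of the three terms $H(x)H(y)\sqrt{\Pi_i\Pi_j}$ is at most
\[
H(y)^2(\Pi_1+\Pi_3)+H(x)^2(\Pi_2+\Pi_3).
\]
In the terms with $H(y)^2$, the sum over $x$ in the support of $H$ gives a factor at most $C\chi_t$, by~\eqref{eq:tauU}. The sum over $z$ then has expectation $\E[Ne^{-hN}]$. The terms with $H(x)^2$ are symmetric. This proves the bound for $f(x)=xe^{-hx}$, and hence for all mixtures of such functions.

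For general $f$, put $g(x)=f(x)/x$ and $\tilde g(x)=\int_0^\infty g(x/y)e^{-y}\,dy$. Since $g$ is non-increasing, $\tilde g$ is a mixture of the functions $e^{-hx}$, and $\tilde g\ge g/e$. Since $x^3g(x)$ is non-decreasing, $\tilde g\le7g$.
\end{proof}

\subsection{A Hardy inequality}

For $F\in\ell^2(\Z^d)$ with $F\ge0$, define
\[
\|F\|_t=\sup\{\|F\one_U\|:|U|\le V_t\}.
\]
Let $H$ be the restriction of $F$ to the points where it takes its $\lfloor V_t\rfloor$ largest values. Then
\begin{equation}\label{eq:split}
F\le H+\ell,\qquad \|H\|=\|F\|_t,\qquad \ell^2=2\|F\|_t^2/V_t .
\end{equation}
We call this \emph{splitting $F$ at scale $t$}.

For a bounded function $w\ge0$ of the cluster size, put
\[
D_w(u)=\E\Big[\frac{w(N)}N;\,u\in\Cl\Big],\qquad \cE_w(F)=\E w(N)\,\|F\|^2-\ip F{D_w*F}.
\]
By re-rooting, the Fourier transform of $D_w$ satisfies $0\le\hat D_w\le\E w(N)$. In particular $\cE_w\ge0$, and $\cE_w$ is linear and monotone in $w$.

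\begin{lemma}\label{lem:hardy}
Let $d\ge3$ and $r\ge3$. Let $w=b\one_I$, where $b$ is a bounded weight and $I\subseteq[r,\infty)$. If $\beta=\E w(N)>0$, then
\[
\|F\|_r^2\le C\beta^{-3}\cE_w(F).
\]
\end{lemma}

\begin{proof}
The function $D=D_w/\beta$ is a probability distribution with all the symmetries of $\Z^d$. Let $\varrho=(1-\hat D)^{1/2}$ and $A_\lambda=\{\varrho\le\lambda\}$, and put $A=A_{1/\sqrt2}=\{\hat D\ge1/2\}$. We write $|\cdot|$ for normalized Lebesgue measure on the torus.

We first bound $|A|$. Since $\hat D\ge0$, we have $|A|\le2D(0)\le2/r<1$. If $|U|\le V_r$, Lemma~\ref{lem:overlap} gives
\[
D(U)\le\frac1{\beta r}\E[b(N)|\Cl\cap U|]\le\frac C\beta\sqrt{|U|/V_r}.
\]
The function $g(u)=|A|^{-1}\int_A\cos(\zeta\cdot u)\,d\zeta$ satisfies $|g|\le1$, $\|g\|^2=1/|A|$ and $\ip Dg\ge1/2$. So $U=\{g\ge1/4\}$ has $D(U)\ge1/4$ and $|U|\le16/|A|$. It follows that $|A|\le C/(\beta^2V_r)$.

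Next we show that $|A_\lambda|\le C\lambda^d|A|$ for $\lambda\le 1/\sqrt2$. Note that $\varrho$ is subadditive. Let $B=\{x:\varrho(xe_1)\le2\lambda\}$, a compact subset of the circle. If $\zeta\in A_\lambda$, adding a suitable reflection of $\zeta$ shows that $2\zeta_i\in B$ for each $i$. Hence $|A_\lambda|\le|B|^d$. By Kneser's inequality~\cite{Kn56}, the $j$-fold sum of $B$ has measure at least $\min(1,j|B|)$. Its $d$-th Cartesian power lies in $A_{2dj\lambda}$, so
\[
|A_{2dj\lambda}|\ge\min(1,j^d|A_\lambda|).
\]
As $|A|<1$, the claim follows by taking $j$ of order $1/\lambda$. Since $d\ge3$, we get $\int_A\varrho^{-2}\le C|A|$.

Write $F=F'+F''$, where $F''$ carries the frequencies in $A$. Then $\|F'\|^2\le2\cE_w(F)/\beta$. By Cauchy--Schwarz, $\|F''\|_\infty^2\le C|A|\,\cE_w(F)/\beta$. Finally, $\|F\|_r^2\le2\|F'\|^2+2V_r\|F''\|_\infty^2$.
\end{proof}

\section{The equation of state}\label{sec:state}

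The lower bound in Theorem~\ref{thm:main} comes from the following statement.

\begin{proposition}\label{prop:main}
Let $d\ge2$, $s=1$, $0<p<p_c$ and $n\ge1$. If $q\chi_n\ge C$, then $\theta(p,q)\ge c\rho_n$.
\end{proposition}

Before proving it, we deduce the theorem and its corollary.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:exp}]
Reveal $\Cl$. If it is finite, percolation requires an open vertical edge from $\Cl$ whose other end is connected to infinity off $\Cl$. Hence $\theta\le\E\min(1,2sq\theta N)$, which gives the upper bound.

Proposition~\ref{prop:main} extends to $p=p_c$, because $\chi_n$ is continuous in $p$ and $\theta$ is monotone. If $\lambda\le1$ and $\Theta(p,\lambda)>0$, then $n=1/(\lambda\Theta(p,\lambda))$ satisfies
\begin{equation}\label{eq:Theta}
\lambda\chi_n=1,\qquad\Theta(p,\lambda)=\rho_n.
\end{equation}
This gives the lower bound for $s=1$.

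For general $s$, summing the last $s$ coordinates is a covering map onto $\Z^d\times\Z$ with $s$ parallel vertical edges. By the lifting argument of~\cite[Theorem~1]{BS96}, $\theta(p,q)$ is at least the percolation probability for $s=1$ with vertical parameter $1-(1-q)^s$. If $sq\le10$, this parameter is at least $sq/11$, and we are done. If $sq>10$, then $\Z^s$ covers $\Z^2$ with $\lfloor s/2\rfloor$ parallel edges, one of which is open with probability at least $1-e^{-4}$. So $\theta\ge c$.

Part (ii) of the corollary is immediate. For (i), the hypothesis gives $\chi_n=n^{1-1/\delta+o(1)}$. Then~\eqref{eq:Theta} yields $\Theta(p_c,\lambda)=\lambda^{1/(\delta-1)+o(1)}$.
\end{proof}

The case $d=2$ of Proposition~\ref{prop:main} is proved in Section~\ref{sec:plane}. For the rest of this section, $d\ge3$ and $s=1$.

\subsection{A martingale and its second moment}

Fix a weight $a=\sum_ic_ia_{t_i}$ with all $t_i\le n$, so that $a\le1/\rho_n$. When no argument is shown, $a$ stands for $a(N)$. Define the random kernel
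\[
W(x,y)=\one\{x\leftrightarrow y\}\,a(N_x)/N_x .
\]
It is symmetric and positive semi-definite, and its row sums are $a(N_x)$. The difference of two particles moving through the same layer is governed by
\[
\cW(u,u')=\sum_y\E[W(0,y)W(u,y+u')].
\]
This kernel is symmetric, by translation invariance. Its row sums are $1+\phi(u)$, where $\phi(u)=\mathrm{Cov}(a(N_0),a(N_u))$. By Harris and~\eqref{eq:near},
\begin{equation}\label{eq:phi}
0\le\phi(u)\le\E[a^2;\,u\in S_n].
\end{equation}
Put $\cQ(F)=\|F\|^2-\ip F{\cW F}$.

\begin{lemma}\label{lem:forms}
The operator $\cW$ is positive semi-definite. For $F\in\ell^2$ and $S=S_n$,
\begin{align}
\cQ(F)&\ge\cE_{a\one\{N\le n\}}(F)-\E\big[a^2F(S)^2/|S|\big],\label{eq:Q1}\\
\cQ(F)&\ge\cE_a(F)-\E\big[a^2F(\Cl)^2/N\big],\label{eq:Q2}\\
\cQ(F)&\ge\cE_a(F)-\ip\phi{F^2}.\label{eq:Q3}
\end{align}
\end{lemma}

\begin{proof}
Let $\bar F=N^{-1}\sum_{y\in\Cl}F(\cdot-y)$. Re-rooting gives $\ip F{\cW F}=\E[a\ip{\bar F}{W\bar F}]\ge0$. By convexity and re-rooting again,
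\begin{equation}\label{eq:B}
\ip F{\cW F}\le\E[a\ip F{WF}]=\E\Big[a(N_0)\sum_{\Cl'}\frac{a(|\Cl'|)}{|\Cl'|}F(\Cl')^2\Big],
\end{equation}
where the sum is over all clusters.

Given that a set $\Cl'\not\ni0$ is a cluster, the rest of the configuration is percolation off $\Cl'$. So the conditional mean of $a(N_0)$ is at most $1$. The clusters $\Cl'\not\ni0$ therefore contribute at most $\ip F{D_a*F}$, which proves~\eqref{eq:Q2}.

For~\eqref{eq:Q1}, use this bound only for the clusters $\Cl'\not\ni0$ with $|\Cl'|\le n$. For the other clusters, use
\[
\frac{F(\Cl')^2}{|\Cl'|}\le\sum_{u\in\Cl'}F(u)^2,\qquad \frac{F(\Cl)^2}N\le\frac{F(S)^2}{|S|}+\sum_{u\in\Cl\setminus S}F(u)^2 .
\]
Recall that $S=\Cl$ when $N\le n$. The coefficient of $F(u)^2$ obtained in this way is $\E[a(N_0)a(N_u);N_u>n,\,u\notin S]$. By~\eqref{eq:near}, it is at most $\E[a;N>n]$. This proves~\eqref{eq:Q1}.

Finally, $\ip F{WF}=\sum_ua(N_u)F(u)^2-\Xi$, where
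\[
\Xi=\sum_{\Cl'}a(|\Cl'|)\min_{h\in\mathbb R}\sum_{u\in\Cl'}(F(u)-h)^2 .
\]
Merging two clusters can only increase $\Xi$. By Harris, $\E[a(N_0)\Xi]\ge\E\Xi=\cE_a(F)$. Together with~\eqref{eq:B}, this gives~\eqref{eq:Q3}.
\end{proof}

\begin{definition}
Put $\cN(F)=\sum_ic_i\|F\|_{t_i}/\sqrt{\chi_{t_i}}$. The weight $a$ is \emph{$A$-admissible} if
\[
\cN(F)^2\le A\,\cQ(F)/\chi_n\qquad\text{for all non-negative }F\in\ell^2 .
\]
\end{definition}

\begin{lemma}\label{lem:exists}
There is $A=A(d)$ such that an $A$-admissible weight exists whenever $\chi_n\ge A$.
\end{lemma}

This lemma is proved in Section~\ref{ss:weight}. We first show how it implies the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:main} for $d\ge3$]
Since $q\le1$, we may assume that $\chi_n\ge A$. Take an admissible weight, and let $W_j$ be the kernel $W$ of layer $j$. Let $\xi_j(x)$ indicate that the edge from $(x,j)$ to $(x,j+1)$ is open. Define
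\[
\mu_0=W_0(0,\cdot),\qquad\mu_{j+1}(y)=\sum_x\mu_j(x)\,\frac{\xi_j(x)}q\,W_{j+1}(x,y),\qquad Z_j=\sum_y\mu_j(y).
\]
Then $\E Z_j=1$, and $Z_j>0$ implies that the origin is connected to layer $j$. So it suffices to show that $\E Z_j^2\le C/\rho_n$ for all $j$.

Let $F_j(u)=\E\sum_x\mu_j(x)\mu_j(x+u)$, so that $\E Z_j^2=\|F_j\|_1$. We have $F_0=\psi$, where $\psi(u)=\cW(u,0)=\E[a^2/N;\,u\in\Cl]$. Moreover, $F_{j+1}=\cW F_j+(q^{-1}-1)F_j(0)\psi$. Hence
\begin{equation}\label{eq:renewal}
F_j=\cW^j\psi+(q^{-1}-1)\sum_{i<j}F_i(0)\,\cW^{j-1-i}\psi .
\end{equation}

We claim that, for non-negative $F\in\ell^2$,
\begin{equation}\label{eq:green}
\ip\psi F\le C\cN(F),\qquad\ip\phi F\le Cn\,\cN(F).
\end{equation}
Indeed, splitting $F$ at scale $t\le n$ and using Lemma~\ref{lem:overlap}, we get
\begin{align*}
\E[a_t^2F(\Cl)/N]&\le\ell/\rho_t+C\sqrt{\chi_t}\,\|H\|/\chi_t\le C\|F\|_t/\sqrt{\chi_t},\\
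\E[a_tF(S_n)]&\le C\ell\chi_n/\rho_t+C\sqrt{\chi_t}\,\|H\|\le C\chi_n\|F\|_t/\sqrt{\chi_t}.
\end{align*}
Now use $a^2\le\sum_ic_ia_{t_i}^2$ for $\psi$. For $\phi$, use~\eqref{eq:phi} and $a^2\le a/\rho_n$.

Admissibility implies $\|\cW\|\le1$, since the entries of $\cW$ are non-negative. For $z\in(0,1)$, take $F=\sum_{j\ge0}z^j\cW^j\psi$. Since $\cW$ is positive semi-definite,
\[
\cQ(F)\le\ip F{(1-z\cW)F}=\ip\psi F\le C\cN(F).
\]
Admissibility now gives $\cN(F)\le C/\chi_n$. Letting $z\uparrow1$ in~\eqref{eq:green}, we obtain
\[
\sum_{j\ge0}\ip\psi{\cW^j\psi}\le\frac C{\chi_n},\qquad\sum_{j\ge0}\ip\phi{\cW^j\psi}\le\frac C{\rho_n}.
\]
By Minkowski's inequality and admissibility, $\psi(0)=\E[a^2/N]\le\cN(\one_{\{0\}})^2\le A/\chi_n$. Therefore
\[
\Sigma:=\sum_{j\ge0}(\cW^j\psi)(0)=\psi(0)+\sum_{j\ge0}\ip\psi{\cW^j\psi}\le C/\chi_n .
\]
If $q\chi_n$ is large enough, then $\Sigma\le q/2$. Evaluating~\eqref{eq:renewal} at $0$ and summing gives $\sum_jF_j(0)\le2\Sigma\le q$. Using~\eqref{eq:renewal} once more, and the row sums of $\cW$,
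\[
\|F_j\|_1\le2\sup_i\|\cW^i\psi\|_1\le2\Big(\E a^2+\sum_{i\ge0}\ip\phi{\cW^i\psi}\Big)\le\frac C{\rho_n}.\qedhere
\]
\end{proof}

\subsection{Choice of the weight}\label{ss:weight}

The proof of Lemma~\ref{lem:exists} splits into two cases, treated in the next two lemmas. In the first, almost all the weight $a_m$ is carried by clusters much larger than $m$.

\begin{lemma}[A gap in the cluster sizes]\label{lem:gap}
There is $\kappa=\kappa(d)\ge4$ with the following property. Suppose that $3\le m\le M\le n$ and
\[
\chi_M=\kappa\chi_m,\qquad\rho_m\le(1+1/\kappa)\rho_M .
\]
Then the weight $a=a_m$ satisfies $\|F\|_m^2\le C\cQ(F)$ for all non-negative $F\in\ell^2$.
\end{lemma}

\begin{lemma}[No gap]\label{lem:nogap}
There is $K=K(d)$ with the following property. Suppose that $\chi_n\ge3\kappa^{K+2}$, and define $m_j$ by $\chi_{m_j}=\kappa^{-j}\chi_n$ for $0\le j\le K+2$. If $\rho_{m_{j+1}}\ge(1+1/\kappa)\rho_{m_j}$ for all $j\le K+1$, then a $C$-admissible weight exists.
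\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exists}]
Let $\chi_n\ge3\kappa^{K+2}$, and note that $m_j\ge\chi_{m_j}\ge3$. If Lemma~\ref{lem:nogap} does not apply, then Lemma~\ref{lem:gap} applies with $m=m_{j+1}$ and $M=m_j$ for some $j$. Since $\chi_m\ge\kappa^{-K-2}\chi_n$, the weight $a_m$ is then admissible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
In this proof, constants do not depend on $\kappa$. Note that $M\ge\kappa m$. On $\{N\le M/2\}$ we have $\min(1,N/m)-\min(1,N/M)\ge\frac12\min(1,N/m)$. Since $\rho_m-\rho_M\le\rho_m/\kappa$, it follows that
\[
\E[a;N\le M/2]\le\frac2\kappa,\qquad
\E[a^2/N]=\frac{\E[a\min(1,m/N)]}{\chi_m}\le\frac4{\kappa\chi_m}=\frac4{\chi_M}.
\]
Apply Lemma~\ref{lem:hardy} with $r=M/2$ and $I=[r,\infty)$, so that $\beta\ge1/2$. As $V_M\le4V_{M/2}$, we get
\begin{equation}\label{eq:gapH}
\|F\|_M^2\le C\cE_a(F).
\end{equation}

Let $m\le r\le M$. If $|U|\le V_r$, then by~\eqref{eq:tauU},
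\[
D_a(U)\le\frac2\kappa+\frac{2\tau(U)}{\rho_mM}\le C\frac{\chi_r}{\chi_M}.
\]
If $H\ge0$ is supported on at most $V_r$ points, this bounds $\ip H{D_a*H}/\|H\|^2$. Together with~\eqref{eq:Q2} and Lemma~\ref{lem:overlap}, it gives
\begin{equation}\label{eq:small}
\ip H{\cW H}\le C\frac{\chi_r}{\chi_M}\|H\|^2 .
\end{equation}

Put $t=\sqrt{mM}$ and $\varepsilon=\kappa^{-1/2}$. Then $\chi_t/\chi_M\le2\varepsilon$, $V_m/V_t\le\varepsilon$ and $V_t/V_M\le\varepsilon$. Inequality~\eqref{eq:phi} holds with $S_m$ in place of $S_n$, so $\|\phi\|_1\le Cm/\rho_m=CV_m$. Let $U$ consist of the $\lfloor V_t\rfloor$ points where $\phi$ is largest. Then $\phi\le C\varepsilon$ off $U$.

Write $F=F_1+F_2$ with $F_1=F\one_U$, and split $F_2\le H+\ell$ at scale $M$. By~\eqref{eq:gapH}, $\|H\|^2+\ell^2V_M\le C\cE_a(F_2)$. We estimate the three terms of
\[
\cQ(F)=\cQ(F_1)+\cQ(F_2)-2\ip{F_1}{\cW F_2}.
\]
First, \eqref{eq:small} gives $\cQ(F_1)\ge(1-C\varepsilon)\|F_1\|^2$. Second,
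\[
\ip\phi{F_2^2}\le C\varepsilon\|H\|^2+C\ell^2V_m\le C\varepsilon\,\cE_a(F_2),
\]
so~\eqref{eq:Q3} gives $\cQ(F_2)\ge(1-C\varepsilon)\cE_a(F_2)$. Third,
\[
\ip{F_1}{\cW F_2}\le\ip{F_1}{\cW H}+\ell\ip{F_1}{1+\phi}.
\]
By Cauchy--Schwarz for $\cW$ and~\eqref{eq:small}, the first term on the right is at most $C\sqrt\varepsilon\,\|F_1\|\|H\|$. By~\eqref{eq:phi} and Lemma~\ref{lem:overlap},
\[
\ip{F_1}{1+\phi}\le\sqrt{V_t}\,\|F_1\|+\rho_m^{-1}\E[aF_1(\Cl)]\le C\sqrt{V_t}\,\|F_1\| .
\]
Hence $\ip{F_1}{\cW F_2}\le C\sqrt\varepsilon\,\|F_1\|\sqrt{\cE_a(F_2)}$.

For $\kappa$ large we conclude that $\cQ(F)\ge\frac12(\|F_1\|^2+\cE_a(F_2))$. Since $\|F\|_m^2\le\|F_1\|^2+\|F_2\|_M^2$, the lemma follows from~\eqref{eq:gapH}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nogap}]
Here constants may depend on $\kappa$, but not on $K$ until the last line.

\emph{Definition of the weight.} For $i\ge1$,
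\begin{equation}\label{eq:below}
\E[a_{m_i};N\le n]\ge1-\frac{\rho_n}{\rho_{m_i}}\ge\frac1{\kappa+1}.
\end{equation}
Taking $i=1$ shows that $\nu:=\E[N;N\le n]\ge\chi_n/(2\kappa^2)$. For $l\ge0$, let $t_l\le n$ be the least integer with $\E[N;N\le t_l]\ge(1-2^{-l-1})\nu$. Then
\[
\E[N;\,t_l\le N\le t_{l+1}]\ge2^{-l-2}\nu .
\]
Also $\chi_{t_0}\ge\nu/2\ge\chi_{m_3}$, so $t_l\ge m_3$. With $c_l=15\cdot16^{-l-1}$, define
\[
a^*=\sum_{l\ge0}c_la_{t_l},\qquad a=\frac1K\Big(a^*+\sum_{j=3}^{K+1}a_{m_j}\Big).
\]
Fix $F\ge0$ and write $\cE=\cE_{a\one\{N\le n\}}(F)$.

\emph{Hardy inequalities.} Apply Lemma~\ref{lem:hardy} with $r=t_l$, $b=a_{t_{l+1}}$ and $I=[t_l,n]$. Here $\beta\ge c2^{-l}$ and $\cE\ge(c_{l+1}/K)\,\cE_w(F)$. So $\|F\|_{t_l}^2\le CK\,128^l\cE$. Since $\sqrt{128}<16$,
\begin{equation}\label{eq:top}
\sum_lc_l\|F\|_{t_l}\le C\sqrt{K\cE}.
\end{equation}
For $j\ge5$, apply the lemma with $r=m_j$, $b=\frac1{j-4}\sum_{i=3}^{j-2}a_{m_i}$ and $I=[m_j,n]$. For these $i$ we have $\E[a_{m_i};N<m_j]\le\chi_{m_j}/\chi_{m_i}\le\kappa^{-2}$. So $\beta\ge c$ by~\eqref{eq:below}, and $\cE\ge\frac{j-4}K\cE_w(F)$. Hence
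\begin{equation}\label{eq:lower}
\|F\|_{m_j}^2\le C\,\frac Kj\,\cE\qquad(3\le j\le K+1).
\end{equation}
The cases $j=3,4$ follow from $m_j\le t_0$.

\emph{The interaction.} Let $X=F(S)^2/|S|$, where $S=S_n$. When $F$ is split as in~\eqref{eq:split}, we have $X\le2\ell^2|S|+2H(\Cl)^2/\min(N,n)$. Let $t\le r\le n$. Splitting at scale $r$ and at scale $t$ respectively, Lemma~\ref{lem:overlap} gives
\begin{equation}\label{eq:X}
\E[a_t^2X;N\le r]\le C\frac{\chi_r}{\chi_t}\|F\|_r^2,\qquad\E[a_t^2X]\le C\frac{\chi_n}{\chi_t}\|F\|_t^2 .
\end{equation}

We divide the clusters into classes by size. On $\{N>m_3\}$ we have $Ka\le a^*+Ca_{m_3}$, because the numbers $1/\rho_{m_i}$ decay geometrically. By Minkowski's inequality and \eqref{eq:top}--\eqref{eq:X}, this class contributes at most $C\cE/K$ to $\E[a^2X]$.

For $3\le j\le K$, let class $j$ be $\{m_{j+1}<N\le m_j\}$, and let class $K+1$ be $\{N\le m_{K+1}\}$. On class $j$ we have $a^*\le a_{m_3}$ and
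\[
a_{m_i}=\kappa^{i-j}a_{m_j}\quad(i\le j),\qquad a_{m_i}\le(1+1/\kappa)^{j+1-i}a_{m_{j+1}}\quad(j<i\le K+1).
\]
So $Ka\le C(a_{m_j}+a_{m_{j+1}})$ there. By~\eqref{eq:X} with $r=m_j$ and~\eqref{eq:lower}, class $j$ contributes at most $C\cE/(Kj)$. Altogether,
\[
\E[a^2X]\le C\,\frac{1+\log K}K\,\cE .
\]
Fix $K$ so that this is at most $\cE/2$. Then $\cQ(F)\ge\cE/2$ by~\eqref{eq:Q1}. Finally, \eqref{eq:top} and~\eqref{eq:lower} give $\cN(F)^2\le C\cE/\chi_n$, where $C$ now depends on $K$.
\end{proof}

\section{The plane}\label{sec:plane}

Let $d=2$ and $0<p<1/2$. Distances are in the supremum norm, $B_r$ is the box of radius $r$, and $\pi(r)=\P_p(0\leftrightarrow\partial B_r)$. We use the following standard near-critical estimates, due to Kesten~\cite{K87}; see also~\cite{N08}. At scales up to a fixed multiple of $L(p)$, the crossing probabilities of rectangles of bounded aspect ratio are bounded away from $0$ and $1$ (RSW). Moreover, for $r\le L(p)$,
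\begin{gather}
\pi(2r)\ge c\,\pi(r),\qquad\sum_{|u|\le r}\pi(|u|)^2\le Cr^2\pi(r)^2,\qquad\chi(p)\le CL(p)^2\pi(L(p))^2,\label{eq:kesten1}\\
\P(x\text{ and }y\text{ are both connected to distance }r)\le C\pi(r)\pi(|x-y|)\quad\text{if }|x-y|\le30r.\label{eq:kesten2}
\end{gather}
We also have $\tau(u)\le C\pi(|u|)^2$ for $|u|\le L(p)$.

\begin{proposition}\label{prop:plane}
If $R\le L(p)$ and $qR^2\pi(R)^2\ge C$, then $\theta^{\rm bi}(p,q)\ge c\,\pi(R)$. If in addition $k\ge20R$, then $\theta_k(p,q)\ge c\,\pi(R)$.
\end{proposition}

We first deduce the remaining results from it.

\begin{proof}[Proof of Theorems~\ref{thm:bi} and~\ref{thm:multi}, and of Proposition~\ref{prop:main} for $d=2$]
The upper bounds are proved as in Theorem~\ref{thm:main}. Given $n\ge1$, let $R\le L(p)$ be the largest integer with $R^2\pi(R)\le n$. We claim that $\chi_n\le CR^2\pi(R)^2$. If $R=L(p)$, this is in~\eqref{eq:kesten1}. Otherwise $n\le4R^2\pi(R)$, and we use $\chi_n\le n\pi(R)+\tau(B_R)$. It follows that $\rho_n\le C\pi(R)$.

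So if $q\chi_n$ is large, Proposition~\ref{prop:plane} gives $\theta^{\rm bi}\ge c\rho_n$. This proves Proposition~\ref{prop:main} for $d=2$. It also proves Theorem~\ref{thm:bi}, by~\eqref{eq:Theta} and continuity of $\chi_n$ at $p=1/2$. Using $\lfloor R/20\rfloor$ in place of $R$ gives Theorem~\ref{thm:multi}(ii). For part (i), the cosets $k\Z^2$ and $e_1+k\Z^2$ span a copy of $\Z^2\times\{0,1\}$ in $\mathbb G_k$. Its layers consist of long edges and its vertical edges are short.
\end{proof}

\subsection{Bridging an annulus}

Write $\mathsf A_\ell=B_{6\ell}\setminus B_\ell$.

\begin{definition}
The annulus $\mathsf A_\ell$ is \emph{$A$-good} if, in layer $0$, every open path in $\mathsf A_\ell$ from $\partial B_{3\ell}$ to $\partial B_{4\ell}$ is connected within $\mathsf A_\ell$ to all the sites of some set $X\subseteq B_{5\ell}\setminus B_{2\ell}$ such that
\begin{equation}\label{eq:fat}
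|X|\ge\ell^2\pi(\ell)/A,\qquad\sum_{x,y\in X}\pi(|x-y|)\le A\ell^4\pi(\ell)^3 .
\end{equation}
The same terminology applies to translates of $\mathsf A_\ell$.
\end{definition}

\begin{lemma}\label{lem:good}
For every $\eta>0$ there is $A$ such that $\P(\mathsf A_\ell\text{ is }A\text{-good})\ge1-\eta$ whenever $A\le\ell\le L(p)$.
\end{lemma}

\begin{proof}
Any set $X$ connected to such a path lies in the set $X^*$ of sites of $B_{5\ell}$ that are connected to distance $\ell/2$. By~\eqref{eq:kesten1} and~\eqref{eq:kesten2},
\[
\E\sum_{x,y\in X^*}\pi(|x-y|)\le C\ell^4\pi(\ell)^3 .
\]
So Markov's inequality takes care of the second condition in~\eqref{eq:fat}.

For the first condition we use Kesten's fences~\cite{K87}. The path contains a left-right crossing of $[3\ell,4\ell]\times[-4\ell,4\ell]$, or a crossing of one of the three rotations of this rectangle. By symmetry we consider the first case. Let $\gamma_1$ be the lowest open crossing, let $\gamma_2$ be the lowest one strictly above it, and so on. Every open crossing meets some $\gamma_i$. By BK and RSW, the number of the $\gamma_i$ has a uniform exponential tail. So it suffices to treat one $\gamma_i$, conditionally on $\gamma_1,\dots,\gamma_i$.

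Let $z$ be the right endpoint of $\gamma_i$, and let $r\le\ell/100$. Consider the following event in the annulus $z+(B_{8r}\setminus B_r)$. An open path runs from the ray to the right of $z$ to the ray below $z$, avoiding the lower right quadrant. Moreover, its starting point is connected, inside the right half of the annulus, to at least $cr^2\pi(r)$ sites.

For unconditioned percolation this event has probability at least $c$. Indeed, by~\eqref{eq:kesten1}, \eqref{eq:kesten2} and the second moment method, with probability at least $c$ a square of side $r$ contains $cr^2\pi(r)$ sites connected to distance $2r$. By RSW and Harris, we can join these sites by a circuit around the square and add the path.

The path must hit $\gamma_i$, and until it does so it uses only edges that have not been revealed. So, with conditional probability at least $c$, the crossing $\gamma_i$ is connected to $cr^2\pi(r)$ sites within this annulus. Now use $j$ disjoint annuli, at scales $r$ between $10^{-j-2}\ell$ and $\ell/100$. One of them succeeds with probability at least $1-(1-c)^j$, and it provides at least $c\,100^{-j}\ell^2\pi(\ell)$ sites.
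\end{proof}

\begin{lemma}\label{lem:bridge}
Let $\ell\le L(p)$ and $q\ell^2\pi(\ell)^2\ge1$. Let $X,X'\subseteq B_{5\ell}\setminus B_{2\ell}$ be fixed sets in layer $0$ that satisfy~\eqref{eq:fat}. Then, with probability at least $c(A)>0$, they are joined by an open path that uses only vertical edges and edges of layer $1$ above $\mathsf A_\ell$.
\end{lemma}

\begin{proof}
Let $Y$ count the sites of $X$ whose vertical edge is open and which are connected in layer $1$ to distance $\ell/2$. Then $\E Y\ge q|X|\pi(\ell)\ge1/A$. By~\eqref{eq:kesten2} and~\eqref{eq:fat},
\[
\E Y^2\le\E Y+CA^3(\E Y)^2 .
\]
So $\P(Y>0)\ge c(A)$, and the same holds for $X'$. By RSW, with probability at least $c$ layer $1$ contains a connected open grid of mesh $\ell/20$ that fills $\mathsf A_\ell$. This grid meets all the paths counted above. The three events are increasing, so the claim follows from Harris.
\end{proof}

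\subsection{Block argument and proof of Proposition~\ref{prop:plane}}

Since $q\le1$, we may assume that $R$ is large. For each edge $e=\{v,v'\}$ of the lattice $3R\Z^2$, let $Q_e$ be the convex hull of $v+B_{R/2}$ and $v'+B_{R/2}$. Fix a small $\varepsilon>0$.

By Menger's theorem, the least number of closed edges on a long-way crossing of $Q_e$ in layer $0$ equals the largest number of edge-disjoint closed cutsets. By RSW and BK, there is $J=J(\varepsilon)$ such that this number is at most $J$ with probability at least $1-\varepsilon$. In that case we choose, by a fixed rule depending only on $Q_e$, a crossing $\gamma_e$ with at most $J$ closed edges. We also choose an open segment $\sigma_e\subseteq\gamma_e$ of diameter at least $R/J$.

Call $v\in3R\Z^2$ \emph{occupied} if the four segments $\sigma_e$, $e\ni v$, exist and are joined to each other by open paths of the two-layer graph within distance $5R$ of $v$. We show that this has probability at least $1-6\varepsilon$.

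\emph{Scales.} Let $M=(4J)^2+1$, and let $m$ be a large integer. Put
\[
\ell_0=\lfloor8^{-(M+1)m}R/(10J)\rfloor,\qquad\ell_i=8^i\ell_0 .
\]
For $1\le j\le M$, let $I_j=\{jm+1,\dots,(j+1)m-2\}$. For each $z$, the annuli $z+\mathsf A_{\ell_i}$ are disjoint. Choose $\eta$ such that $8^{2(M+1)}\cdot2\sqrt\eta\le1/2$, and take $A$ from Lemma~\ref{lem:good}. Note that $\eta$ and $A$ do not depend on $m$.

Consider the event that, for some $z\in\ell_0\Z^2$ within distance $5R$ of $v$ and some $j$, at least $m/2$ of the annuli $z+\mathsf A_{\ell_i}$, $i\in I_j$, are not $A$-good. By independence, its probability is at most
\[
CJ^2M\,8^{2(M+1)m}\,2^m\eta^{m/2}\le CJ^2M\,2^{-m}.
\]
This is below $\varepsilon$ for $m$ large. Once $m$ is fixed, we take the constant in the proposition so large that $\ell_0\ge A$ and $q\ell_0^2\pi(R)^2\ge1$. Then Lemmas~\ref{lem:good} and~\ref{lem:bridge} apply at all the scales $\ell_i$ that we use.

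\emph{Grouping the closed edges.} Condition on layer $0$. Assume that the four paths $\gamma_e$ exist and that the above event does not occur. Their union $\Gamma$ is connected and has at most $4J$ closed edges. Assign to each closed edge a nearest point of $\ell_0\Z^2$.

There are fewer than $M$ distances between these points. So for some $j$, none of them lies in $[\ell_{jm},\ell_{(j+1)m})$. Being at distance less than $\ell_{jm}$ is then an equivalence relation on the points. Pick a representative $z$ of each class, and call the box of radius $\ell_{(j+1)m}/4$ around $z$ its \emph{cell}. The cells are disjoint and have diameter less than $R/J$. The annuli $z+\mathsf A_{\ell_i}$, $i\in I_j$, lie in the cell of $z$ and surround all the closed edges of its class.

Removing the closed edges splits $\Gamma$ into at most $4J+1$ open components. Call a component \emph{long} if it is not contained in a cell. Each $\sigma_e$ lies in a long component. Along a path in $\Gamma$, two consecutive long components are incident to closed edges of the same class, because the components between them stay inside one cell. So it suffices to join every two long components that are incident to the same class.

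\emph{Bridging.} Two such components both cross all the annuli $z+\mathsf A_{\ell_i}$, $i\in I_j$. At least $m/2-2$ of these annuli are good. By Lemma~\ref{lem:bridge}, each good annulus independently joins the two components with probability at least $c(A)$. There are at most $(4J+1)^2$ pairs. So the conditional probability that $v$ is not occupied is at most
\[
(4J+1)^2(1-c(A))^{m/2-2},
\]
which is below $\varepsilon$ for $m$ large. This proves that $v$ is occupied with probability at least $1-6\varepsilon$.

\emph{Conclusion.} Each edge influences the occupation of a bounded number of sites $v$. For $\varepsilon$ small, a Peierls argument therefore shows that the origin of $3R\Z^2$ belongs to an infinite occupied cluster with probability at least $1/2$. Adjacent occupied sites share a segment $\sigma_e$. So, with probability at least $1/2$, some open path of layer $0$ in $B_{4R}$, of diameter at least $R/J$, lies in an infinite cluster.

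This event is increasing. Intersect it with the event that layer $0$ contains a connected open grid of mesh $R/(20J)$ that fills $B_{5R}$, and with $\{0\leftrightarrow\partial B_R\}$. On the intersection the origin lies in an infinite cluster. By RSW and Harris, $\theta^{\rm bi}(p,q)\ge c\,\pi(R)$.

The same argument applies to $\mathbb G_k$ when $k\ge20R$. Layer $0$ consists of the short edges. Near a site $v$, the role of layer $1$ is played by the short edges of $v+ke_1+B_{5R}$, which is disjoint from $v+B_{5R}$. The role of the vertical edges is played by the long edges $\{x,x+ke_1\}$. The estimate for a single site is unchanged, and each edge still influences a bounded number of sites. Hence $\theta_k(p,q)\ge c\,\pi(R)$. \qed

\end{document}
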